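\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{as}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The adiabatic theorem for the Gross-Pitaevskii equation\\ without an existence hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

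\begin{document}
\maketitle

\begin{abstract}
Bachmann and Schraven proved an adiabatic theorem for the repulsive Gross-Pitaevskii equation in $\R^3$ with a locally bounded, time-dependent trap, under the hypothesis that there is a solution obeying the energy balance law. They verified this hypothesis for two classes of regular traps of polynomial growth. We show that it follows from their other assumptions, for every trap and every coupling constant outside a locally finite set. The solution is unique, and the adiabatic error is of order $\eps$ in the graph norm of the Schr\"odinger operator, hence uniformly in space. There are no exceptional couplings if the trap grows at most exponentially, however rough it is, or if the driving starts with zero velocity. Finally, for all traps and all couplings, weak solutions with an energy inequality exist, and all of them are adiabatic.
\end{abstract}

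\section{Introduction}

A quantum system which is prepared in an isolated eigenstate follows that eigenstate when its parameters are changed slowly. For the linear Schr\"odinger equation this is the adiabatic theorem of Born and Fock~\cite{BF} and of Kato~\cite{Kato50}. The same principle is used to move and reshape Bose-Einstein condensates, although their effective dynamics is nonlinear.

Given traps $V_s$, $s\in[0,1]$, and a coupling constant $\kappa>0$, let $h_s=-\Delta+V_s$ on $L^2(\R^3)$. Let $\omega_s\geq0$ be the normalized minimizer of the Gross-Pitaevskii (GP) functional
\begin{equation}\label{eq:E}
 \cE_s(u)=\ip{u}{h_su}+\frac\kappa2\|u\|_4^4 .
\end{equation}
It solves $(h_s+\kappa\omega_s^2)\omega_s=\mu_s\omega_s$. If the trap is changed over a time $1/\eps$, the condensate obeys
\begin{equation}\label{eq:GP}
 \iu\eps\psi'(s)=\big(h_s+\kappa|\psi(s)|^2\big)\psi(s),\qquad \psi(0)=\omega_0 .
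\end{equation}
Adiabaticity means that
\begin{equation}\label{eq:phi}
 \phi(s)=e^{\frac\iu\eps\int_0^s\mu_\tau d\tau}\psi(s)
\end{equation}
stays within a distance of order $\eps$ from $\omega_s$.

Bachmann and Schraven~\cite{BS} recently proved this in the energy norm for very general locally bounded traps. Their theorem is conditional: it assumes that, for small $\eps$, \eqref{eq:GP} has a solution which is continuous in the energy space and satisfies the energy balance law. They single out this hypothesis as the main obstacle, and verify it for smooth subquadratic traps and for $W^{1,\infty}$ perturbations of smooth traps behaving like $|x|^m$. Both cases rest on the Cauchy theory of~\cite{Carles11,Carles15} and on Strichartz estimates such as those of~\cite{YZ,Miz}, which are not available for a general trap.

We show that no Cauchy theory for general data is needed, because the adiabatic estimate can itself be used to construct the solution. Weak solutions with an energy inequality always exist, and they are adiabatic (Theorem~\ref{thm:weak}). For such a solution, a loss of regularity could only come from resonances between three high Bogoliubov frequencies. High modes live far from the condensate, so that they feel a change of $\kappa$ essentially only through the chemical potential. Hence changing $\kappa$ detunes all these resonances. This proves the hypothesis of~\cite{BS} for every trap, outside a locally finite set of couplings (Theorem~\ref{thm:main}). Under any one of four mild conditions this set is empty (Theorem~\ref{thm:all}).

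Among the earlier nonlinear adiabatic theorems, \cite{GG} treats small condensates in a decaying potential with a single bound state, \cite{Sparber} a nonlinearity which vanishes with $\eps$, and \cite{FJ} nonlinearities depending on finitely many components of the wave function. None of them covers~\eqref{eq:GP}. Besides the energy method of~\cite{BS}, we use several known ideas. The uniqueness proof follows Struwe~\cite{Struwe}. Measuring regularity by time derivatives goes back to Kato~\cite{Kato87}, and energies built from them are used in~\cite{PTV}. Averaging over fast oscillations, with resonant parameters excluded, is familiar from fluid mechanics~\cite{Schochet,BMN}, and the mass serves as such a parameter for plane waves on a torus in~\cite{FGL}. Strichartz estimates on frequency-dependent time intervals are used as in~\cite{BGT}.

\section{Results}

Our assumptions on the trap are those of~\cite{BS}. They involve a reference potential $W$.

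\begin{as}\label{as:W}
$W\in L^\infty_{\rm loc}(\R^3)$, $W\geq1$, and $\operatorname{ess\,inf}_{|x|\geq R}W\to\infty$ as $R\to\infty$.
\end{as}

Let $\mathcal M_W$ be the space of real functions $f$ with finite norm $\|f/W\|_\infty$. Let $\Q$ be the space of $u\in H^1(\R^3)$ for which $\|u\|_\Q^2=\int(|\nabla u|^2+W|u|^2)$ is finite. The $L^2$ scalar product $\ip\cdot\cdot$ is antilinear in its first argument. It extends to the pairing in the triple $\Q\subset L^2\subset\Q^*$.

\begin{as}\label{as:V}
$V\in C^2([0,1];\mathcal M_W)$, and $V_s\geq c_0W-C_0$ for some $c_0,C_0>0$ and all $s$.
\end{as}

We call $\psi\in C([0,1];\Q)\cap C^1([0,1];\Q^*)$ a \emph{strong solution} if it solves \eqref{eq:GP} in $\Q^*$ and satisfies the balance law
\begin{equation}\label{eq:balance}
 \cE_s(\psi(s))=\cE_0(\omega_0)+\int_0^s\ip{\psi}{h_\tau'\psi}\,d\tau,\qquad s\in[0,1].
\end{equation}
The existence of a strong solution for all small $\eps$ is exactly \cite[Assumption~3]{BS}. Throughout, $\phi$ and $\psi$ are related by~\eqref{eq:phi}.

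\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:W} and \ref{as:V} hold. There is a set $\Sigma\subset(0,\infty)$, with finitely many points in each compact subinterval, such that the following holds for every $\kappa\in(0,\infty)\setminus\Sigma$. There are $\eps_*,D>0$ such that, for $0<\eps\leq\eps_*$, equation \eqref{eq:GP} has exactly one strong solution. The map $\phi:[0,1]\to\Q$ is Lipschitz with constant $D$, and
\begin{equation}\label{eq:main}
 \sup_{s\in[0,1]}\Big(\|\phi(s)-\omega_s\|_\Q+\|h_s(\phi(s)-\omega_s)\|_2+\|\phi(s)-\omega_s\|_\infty\Big)\leq D\eps .
\end{equation}
\end{theorem}

In many situations no coupling has to be excluded.

\begin{theorem}\label{thm:all}
Theorem~\ref{thm:main} holds with $\Sigma=\emptyset$ under any one of the following conditions:
\begin{enumerate}[(i)]
 \item $W(x)\leq Ce^{C|x|}$ for some $C$;
 \item the sublevel sets $\{W\leq t\}$ are convex;
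 \item $W$ is locally Lipschitz and $|\nabla W|=o(W^{3/2})$ as $|x|\to\infty$;
 \item $\partial_sV_s=0$ at $s=0$.
\end{enumerate}
\end{theorem}

Both classes of traps in \cite[Theorems 2.1 and 2.2]{BS} fall under (i), which requires no regularity in space. Condition (ii) covers increasing functions of $|x|$ with arbitrary growth and arbitrary jumps. Note that (i)--(iii) only concern $W$, to which $V_s$ is merely comparable.

To cover all $\kappa$ and all $\eps$, we relax the balance law. Fix $\gamma\geq0$ such that
\begin{equation}\label{eq:gamma}
 |\ip{u}{h_s'u}|\leq\gamma\big(\ip{u}{h_su}+C_0\|u\|_2^2\big),\qquad u\in\Q,\ s\in[0,1].
\end{equation}
A \emph{dissipative solution} is a weakly continuous map $\psi:[0,1]\to\Q$ which is Lipschitz into $\Q^*$, solves \eqref{eq:GP} in $\Q^*$ almost everywhere, and satisfies
\begin{equation}\label{eq:diss}
 e^{-\gamma s}\cE_s(\psi(s))\leq\cE_0(\omega_0)+\int_0^se^{-\gamma\tau}\big(\ip{\psi}{h_\tau'\psi}-\gamma\cE_\tau(\psi)\big)d\tau,\qquad s\in[0,1].
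\end{equation}
A strong solution is dissipative, with equality in \eqref{eq:diss}. The weight makes the inequality stable under weak limits.

\begin{theorem}\label{thm:weak}
Let Assumptions \ref{as:W} and \ref{as:V} hold and let $\kappa>0$. For every $\eps>0$ there is a dissipative solution of \eqref{eq:GP}. There is a constant $D$, independent of $\eps$, such that every dissipative solution satisfies
\begin{equation}\label{eq:weak}
 \sup_{s\in[0,1]}\|\phi(s)-\omega_s\|_\Q\leq D\eps .
\end{equation}
\end{theorem}

\begin{rem}
(a) We do not know whether $\Sigma$ can be non-empty. By Theorem~\ref{thm:all}, this would require both an abrupt start and an irregular trap with no exponential bound. At such a coupling \eqref{eq:weak} still holds, but we prove neither uniqueness nor the balance law. Also, we construct strong solutions only for small $\eps$, whereas for the two classes in~\cite{BS} they exist for all $\eps$.

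(b) The order $\eps$ is optimal unless $\omega_s$ is constant. Indeed, the equation gives $\eps\|\phi'\|_{\Q^*}\leq C\|\phi-\omega_s\|_\Q$, so that $\|\omega_s-\omega_0\|_{\Q^*}\leq C\eps^{-1}\sup_\tau\|\phi(\tau)-\omega_\tau\|_\Q$ for $\eps\leq1$.
\end{rem}

\subsection{An abstract setting}

Theorem~\ref{thm:weak} does not depend on $h_s$ being a Schr\"odinger operator. We keep the stationary hypotheses of the abstract theorem in~\cite{BS}, and drop its two hypotheses on the dynamics.

\begin{as}[Form domain]\label{as:Q}
$\Q$ is a complex Hilbert space which is continuously embedded in $H^1(\R^3)$ and dense in $L^2(\R^3)$. Complex conjugation is an isometry of $\Q$. We write $\Q_\R$ for the real functions in $\Q$.
\end{as}

\begin{as}[Linear part]\label{as:h}
$h\in C^1([0,1];\mathcal B(\Q,\Q^*))$. Each $h_s$ is symmetric and commutes with conjugation, and $\ip{u}{h_su}+C_0\|u\|_2^2\geq c\|u\|_\Q^2$ for some $c,C_0>0$.
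\end{as}

\begin{as}[Ground states]\label{as:gs}
There are $\omega\in C^2([0,1];\Q_\R)$ with $\|\omega_s\|_2=1$, $\mu\in C^1([0,1];\R)$ and $g_0>0$ such that $L_-=h_s-\mu_s+\kappa\omega_s^2$ satisfies $L_-\omega_s=0$, and $\ip{u}{L_-u}\geq g_0\|u\|_2^2$ whenever $u\in\Q$ and $\ip{\omega_s}{u}=0$.
\end{as}

Strong and dissipative solutions are defined as before.

\begin{theorem}\label{thm:abstract}
Let $\kappa>0$. The conclusions of Theorem~\ref{thm:weak} hold under Assumptions \ref{as:Q}--\ref{as:gs}. Moreover, a solution of \eqref{eq:GP} which is Lipschitz into $\Q$ is strong, and it is the only dissipative solution.
\end{theorem}

\subsection{Outline of the paper}

Section~\ref{sec:abstract} proves the abstract theorem, and Section~\ref{sec:weak} applies it to Schr\"odinger operators. Section~\ref{sec:main} reduces the existence of a strong solution to a bound on one cubic term, and proves that bound for $\kappa\notin\Sigma$. Section~\ref{sec:all} proves it for all $\kappa$ in the cases (i)--(iv).

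\section{Proof of Theorem \ref{thm:abstract}}\label{sec:abstract}

\subsection{Outline of the proof and notation}

Existence follows from a Galerkin approximation. The estimate has the same two steps as in~\cite{BS}: a corrected relative energy controls $\phi$ up to a phase, and a second corrector controls the phase. We arrange them so that only the inequality \eqref{eq:diss} is used. Constants do not depend on $s$ or $\eps$ unless we say so, and we often omit the index $s$.

Let $A_s=h_s-\mu_s$ and
\begin{gather*}
 \cG_s(u)=\ip{u}{A_su}+\tfrac\kappa2\|u\|_4^4,\qquad \cN_s(u)=A_su+\kappa|u|^2u,\\
 H_s(u)v=A_sv+\kappa(2|u|^2v+u^2\bar v).
\end{gather*}
Then $\cN_s(\omega_s)=0$, and \eqref{eq:GP} reads
\begin{equation}\label{eq:GP2}
 \iu\eps\phi'=\cN_s(\phi),\qquad\phi(0)=\omega_0 .
\end{equation}
We call $\phi$ strong or dissipative if $\psi$ is. The real-linear map $H_s(u)$ is symmetric for $\re\ip\cdot\cdot$. Since $\Q\subset L^6$,
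\begin{equation}\label{eq:taylor}
 \cN(u+v)=\cN(u)+H(u)v+R(u,v),\qquad\|R(u,v)\|_2\leq C(\|u\|_\Q+\|v\|_\Q)\|v\|_\Q^2 .
\end{equation}
For real $\xi,\eta$ we have $H(\omega)(\xi+\iu\eta)=L_+\xi+\iu L_-\eta$, where $L_+=L_-+2\kappa\omega^2$. Differentiating $\cN_s(\omega_s)=0$ and the normalization gives
\begin{equation}\label{eq:omega'}
 L_+\omega'=-A'\omega,\qquad\ip{\omega}{\omega'}=0 .
\end{equation}
With $u_\perp=u-\ip\omega u\omega$, we have
\begin{equation}\label{eq:coercive}
 \ip{u}{L_-u}\geq c\|u_\perp\|_\Q^2,\qquad\ip{u}{L_+u}\geq c\|u\|_\Q^2 .
\end{equation}
The first bound follows from $c\|u_\perp\|_\Q^2\leq\ip{u}{L_-u}+C\|u_\perp\|_2^2$ and the gap. The second follows from the first and $|\ip\omega u|\,\|\omega\|_4^2\leq\|\omega u\|_2+C\|u_\perp\|_\Q$. In particular,
\begin{equation}\label{eq:alpha}
 \alpha=L_+^{-1}\omega\in C^1([0,1];\Q_\R),\qquad\ip\alpha\omega\geq c>0 .
\end{equation}

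We use the Lions-Magenes lemma \cite[Chapter~III, Lemma~1.2]{Temam} in the following form: if $u,v$ are bounded in $\Q$ and Lipschitz in $\Q^*$, then $\ip uv$ is Lipschitz and obeys the product rule. Since $\ip{\phi}{\cN(\phi)}$ is real, every solution of \eqref{eq:GP2} in this class has $\|\phi(s)\|_2=1$.

\subsection{Existence}\label{sec:galerkin}

The space $\Q$ is separable, because $L^2$ is dense in $\Q^*$. Choose increasing finite-dimensional subspaces $E_n\ni\omega_0$ with dense union in $\Q$. Let $\phi_n(s)\in E_n$ solve
\begin{equation}\label{eq:galerkin}
 \iu\eps\ip{v}{\phi_n'}=\ip{v}{\cN_s(\phi_n)}\quad(v\in E_n),\qquad\phi_n(0)=\omega_0 .
\end{equation}
The choices $v=\phi_n$ and $v=\phi_n'$ show that $\|\phi_n\|_2=1$ and that $\phi_n$ satisfies \eqref{eq:balance}. With $\widetilde\cE_s=\cE_s+C_0\|\cdot\|_2^2$, this gives
\begin{equation}\label{eq:weighted}
 e^{-\gamma s}\widetilde\cE_s(\phi_n(s))+\int_0^se^{-\gamma\tau}\big(\gamma\widetilde\cE_\tau(\phi_n)-\ip{\phi_n}{h_\tau'\phi_n}\big)d\tau=\widetilde\cE_0(\omega_0).
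\end{equation}
By \eqref{eq:gamma}, both functionals on the left are non-negative, convex and continuous on $\Q$. Hence $\phi_n$ exists on $[0,1]$ and $\|\phi_n\|_\Q\leq C$. For normalized functions, \eqref{eq:diss} is equivalent to \eqref{eq:weighted} with $\leq$ in place of equality. Therefore every dissipative solution also satisfies $\|\phi\|_\Q\leq C$, uniformly in $\eps$.

For fixed $\eps$ and $v\in E_k$, the functions $\ip v{\phi_n}$, $n\geq k$, are uniformly Lipschitz. By the Arzel\`a-Ascoli theorem there are a subsequence and a weakly continuous $\phi$ such that
\begin{equation}\label{eq:conv}
 \tau_n\to\tau\quad\Longrightarrow\quad\phi_n(\tau_n)\rightharpoonup\phi(\tau)\ \text{ in }\Q,\qquad\cN_{\tau_n}(\phi_n(\tau_n))\rightharpoonup\cN_\tau(\phi(\tau))\ \text{ in }\Q^* .
\end{equation}
For the second limit, note that the cubic terms are bounded in $L^2$ and converge in $L^1_{\rm loc}$ by Rellich's theorem. Thus $\phi$ solves the integrated form of \eqref{eq:GP2}. It is therefore Lipschitz in $\Q^*$ and normalized. Weak lower semicontinuity and Fatou's lemma in \eqref{eq:weighted} show that it is dissipative.

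\subsection{The estimate up to a phase}\label{sec:energy}

\begin{lemma}\label{lem:X}
Let $\phi$ be dissipative, let $\ell:[0,1]\to\R$ be Lipschitz, and let $X(s)=\cG_s(\phi(s))+\ell(s)$. If $X(0)=0$, then
\[
 X(s)\leq e^\gamma\int_0^s\big(|\ip{\phi}{A'\phi}+\ell'|+\gamma|X|\big)d\tau .
\]
\end{lemma}

\begin{proof}
We have $X=\cE_s(\psi)+k$ with $k=\ell-\mu$. Add the identity $e^{-\gamma s}k(s)=k(0)+\int_0^se^{-\gamma\tau}(k'-\gamma k)\,d\tau$ to \eqref{eq:diss}.
\end{proof}

Let $\phi$ be dissipative. Its relative energy is
\begin{equation}\label{eq:F}
 F=\cG(\phi)-\cG(\omega)=\ip{\phi}{L_-\phi}+\frac\kappa2\big\||\phi|^2-\omega^2\big\|_2^2 .
\end{equation}
At each $s$ write
\[
 \phi=e^{\iu\theta}(\omega+\delta),\qquad\delta=\xi+\iu\eta,\qquad\xi,\eta\in\Q_\R,
\]
with $\theta$ chosen so that $\ip{\omega}{\omega+\delta}\geq0$. We shall not differentiate $\theta$ or $\delta$. By normalization,
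\begin{equation}\label{eq:mass}
 \ip\omega\eta=0,\qquad\ip\omega\xi=-\tfrac12\|\delta\|_2^2 .
\end{equation}
Moreover $|\ip\omega\delta|=1-|\ip\omega\phi|\leq\|\phi_\perp\|_2$, so \eqref{eq:coercive} gives $\|\delta\|_\Q^2\leq CF$.

Let $p=\ip\omega\phi$, $q=\ip{\omega'}\phi$ and $\cJ=\im(\bar pq)$. Then $\cJ$ is Lipschitz, $|\cJ|\leq C\|\delta\|_\Q$ by \eqref{eq:omega'}, and \eqref{eq:GP2} gives
\begin{equation}\label{eq:J}
 \eps\cJ'=\eps\im\big(\bar p\ip{\omega''}\phi\big)-\re\big(\bar p\ip{\omega'}{\cN(\phi)}\big)+\re\big(\bar q\ip{\omega}{\cN(\phi)}\big).
\end{equation}
Each term on the right is unchanged if $\phi$ is replaced by $\omega+\delta$. After this replacement, $p-1$, $q$ and $\|\cN(\phi)\|_{\Q^*}$ are $O(\|\delta\|_\Q)$. By \eqref{eq:taylor} and \eqref{eq:omega'},
\[
 \eps\cJ'=-\ip{\omega'}{L_+\xi}+O(\eps\|\delta\|_\Q+\|\delta\|_\Q^2)=\ip{\xi}{A'\omega}+O(F+\eps^2).
\]
Apply Lemma~\ref{lem:X} with $\ell=-\cG_s(\omega_s)-2\eps\cJ$, so that $X=F-2\eps\cJ$. Since $\frac d{ds}\cG_s(\omega_s)=\ip{\omega}{A'\omega}$, the terms linear in $\delta$ cancel:
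\begin{equation}\label{eq:X'}
 \ip{\phi}{A'\phi}+\ell'=2\ip{\xi}{A'\omega}+\ip{\delta}{A'\delta}-2\eps\cJ'=O(F+\eps^2).
\end{equation}
As $|X-F|\leq F/2+C\eps^2$, we obtain $F(s)\leq C\eps^2+C\int_0^sF$. By Gr\"onwall's inequality,
\begin{equation}\label{eq:delta}
 \|\delta\|_\Q\leq C\eps .
\end{equation}

\subsection{The phase}

Since $\|\phi\|_\Q\leq C$, it suffices to prove \eqref{eq:weak} for small $\eps$. The Lipschitz function $P=\ip\alpha\phi$ satisfies $e^{-\iu\theta}P=\ip\alpha\omega+O(\eps)$, so it stays away from zero by \eqref{eq:alpha}. Since $L_+\alpha=\omega$,
\[
 e^{-\iu\theta}P'=\ip{\alpha'}{\omega}+\eps^{-1}\ip{\alpha}{L_-\eta}-\iu\eps^{-1}\ip\omega\xi+O(\eps).
\]
The first two terms are real and bounded. The third is $O(\eps)$ by \eqref{eq:mass}. Hence $\im(P'/P)=O(\eps)$. As $P(0)>0$, it follows that $P/|P|=1+O(\eps)$, and so $e^{\iu\theta}=1+O(\eps)$. Together with \eqref{eq:delta}, this proves \eqref{eq:weak}.

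\subsection{Uniqueness}

Here $\eps$ is fixed and constants may depend on it. Let $\phi$ be a solution which is Lipschitz into $\Q$. Then $w=\phi'=(\iu\eps)^{-1}\cN(\phi)$ is bounded in $\Q$ and Lipschitz in $\Q^*$, and
\begin{equation}\label{eq:w}
 \iu\eps w'=H(\phi)w+A'\phi .
\end{equation}
Since $\re\ip{w}{\cN(\phi)}=0$, the chain rule gives $\frac d{ds}\cG_s(\phi)=\ip{\phi}{A'\phi}$. Thus $\phi$ is strong.

Let $\phi+v$ be a dissipative solution, and let
\[
 X=\cG(\phi+v)+\ell,\qquad\ell=-\cG(\phi)-2\re\ip{v}{\iu\eps w}.
\]
This is the remainder in the first-order Taylor expansion of $\cG$ at $\phi$. By convexity of the quartic term, $\ip v{Av}\leq X\leq C\|v\|_\Q^2$. The product rule, \eqref{eq:w} and $\iu\eps v'=H(\phi)v+R(\phi,v)$ give
\[
 \frac d{ds}\re\ip{v}{\iu\eps w}=\re\ip{v}{A'\phi}-\re\ip{w}{R(\phi,v)} .
\]
Therefore
\[
 \ip{\phi+v}{A'(\phi+v)}+\ell'=\ip{v}{A'v}+2\re\ip{w}{R(\phi,v)}=O(\|v\|_\Q^2).
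\]
Also $\frac d{ds}\|v\|_2^2\leq C\|v\|_\Q^2$. Lemma~\ref{lem:X} and Assumption~\ref{as:h} now yield $\|v(s)\|_\Q^2\leq C\int_0^s\|v\|_\Q^2$, whence $v=0$. This completes the proof of Theorem~\ref{thm:abstract}.\hfill$\square$

\section{Proof of Theorem \ref{thm:weak}}\label{sec:weak}

From now on Assumptions \ref{as:W} and \ref{as:V} hold. They imply Assumptions \ref{as:Q} and \ref{as:h}. By Rellich's theorem and the growth of $W$, the embedding $\Q\subset L^p$ is compact for $2\leq p<6$. Theorem~\ref{thm:weak} follows from Theorem~\ref{thm:abstract} and the next proposition. For fixed $\kappa$ it is proved in \cite[Section~4]{BS}. We recall the argument because we need to vary $\kappa$.

\begin{prop}\label{prop:gs}
The functional \eqref{eq:E} has a unique non-negative normalized minimizer. The map $(s,\kappa)\mapsto(\omega,\mu)\in\Q_\R\times\R$ is $C^2$ on $[0,1]\times(0,\infty)$. Assumption~\ref{as:gs} holds, with $g_0$ locally uniform in $\kappa$.
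\end{prop}

\begin{proof}
A minimizer $\omega\geq0$ exists by the compact embedding, and it satisfies $L_-\omega=0$. A Schr\"odinger operator whose potential is in $L^2_{\rm loc}$, is bounded below and tends to infinity has a simple, strictly positive ground state \cite[Theorem~XIII.47]{RS}. Since $\omega$ cannot be orthogonal to the ground state of $L_-$, it is that ground state. Thus $L_-\geq0$, and the identity \eqref{eq:F}, applied to another minimizer, gives uniqueness.

If $(s_n,\kappa_n)\to(s,\kappa)$, the corresponding minimizers are bounded in $\Q$ and form a minimizing sequence for the limiting functional. By uniqueness they converge to $\omega$ weakly in $\Q$, and strongly in $L^2\cap L^4$. Convergence of the energies then gives convergence in $\Q$. Hence $\omega$, $\mu$ and $L_-\in\mathcal B(\Q,\Q^*)$ are continuous in $(s,\kappa)$. By the min-max principle so is the second eigenvalue of $L_-$, which gives the uniform gap.

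The derivative of $(\omega,\mu)\mapsto((h_s-\mu)\omega+\kappa\omega^3,\|\omega\|_2^2)$ is $(v,\nu)\mapsto(L_+v-\nu\omega,2\ip\omega v)$. It is invertible, because $L_+$ is invertible by \eqref{eq:coercive} and $\ip{\omega}{L_+^{-1}\omega}>0$. The implicit function theorem and the continuity just proved give the $C^2$ regularity.
\end{proof}

For the rest of the paper we fix a compact interval $\cK\subset(0,\infty)$. By Proposition~\ref{prop:gs}, the constants in the proof of \eqref{eq:weak} are uniform for $\kappa\in\cK$. The same will hold for all constants $C$ below. We also need two pointwise bounds.

\begin{lemma}\label{lem:pointwise}
If $u\in\Q$ and $h_su\in L^2$, then $\|u\|_\infty\leq C(\|h_su\|_2+\|u\|_2)$. In particular $\|\omega\|_\infty+\|\alpha\|_\infty\leq C$. Moreover, $\omega_s(x)\leq C_ae^{-a|x|}$ for every $a>0$.
\end{lemma}

\begin{proof}
Kato's inequality gives $(-\Delta+1)|u|\leq|h_su|+(C_0+1)|u|$, and $(-\Delta+1)^{-1}$ is convolution with a positive $L^2$ function. This proves the first claim. It applies to $\omega$ and $\alpha$ because $\Q\subset L^6$. Next, $(-\Delta+(a+1)^2)\omega\leq(\mu+(a+1)^2-V_s)\omega$. The right side is bounded above by a constant, and it is non-positive outside a fixed ball. Convolution with $e^{-(a+1)|x|}/(4\pi|x|)$ gives the last claim.
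\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Outline of the proof}

For a dissipative solution, let $w=\phi'=(\iu\eps)^{-1}\cN_s(\phi)$. We want to bound $w$ in $\Q$. By \eqref{eq:weak} and \eqref{eq:taylor} we already know that
\begin{equation}\label{eq:wdual}
 \|w(s)\|_{\Q^*}\leq C,\qquad\text{hence}\qquad\|w(s)\|_2^2\leq C\|w(s)\|_\Q .
\end{equation}
In the energy identity for \eqref{eq:w}, the only term which is neither small nor at most quadratic in $w$ is a multiple of
\[
 \cT_s(w)=\int_{\R^3}\omega_s\,|w|^2\re w .
\]
We first show that it suffices to bound this term on average in time. We then expand it in the normal modes of the linearized equation. Terms containing a low mode are effectively quadratic, by \eqref{eq:wdual}. Terms containing a very high mode are small, by compactness. Finitely many terms remain, and they average out unless $\kappa$ takes one of finitely many values.

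\subsection{A regularity criterion}

Let $M\geq1$. An \emph{$M$-regular piece} consists of a dissipative solution $\phi$, a time $s_*\in[0,1]$ and a non-decreasing function $m:[0,1]\to[1,M]$ such that
\[
 \|w(s)\|_\Q\leq m(s)\qquad\text{for }0\leq s\leq s_* .
\]
On $[0,s_*]$ the map $\phi$ is then Lipschitz into $\Q$, so that \eqref{eq:w} and the balance law hold there.

\begin{prop}\label{prop:criterion}
For every $C_1>0$ there is $M\geq1$ with the following property. Let $\kappa\in\cK$, and suppose that for all sufficiently small $\eps$ every $M$-regular piece satisfies
\begin{equation}\label{eq:criterion}
 \Big|\int_0^s\cT_\tau(w(\tau))\,d\tau\Big|\leq1+C_1\int_0^sm(\tau)^2d\tau,\qquad0\leq s\leq s_* .
\end{equation}
Then the conclusion of Theorem~\ref{thm:main} holds for this $\kappa$.
\end{prop}

\begin{proof}
We choose $M$ at the end. The constants $C$ do not depend on it. Let $\phi_n$ and $\phi$ be as in Section~\ref{sec:galerkin}, and let $w_n=\phi_n'$. Then $w_n(0)=0$, because $\cN_0(\omega_0)=0$. Differentiating \eqref{eq:galerkin} and testing with $w_n'$ gives $\re\ip{w_n'}{H(\phi_n)w_n+A'\phi_n}=0$. Consider
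\[
 Y_n=\ip{w_n}{Aw_n}+\kappa\int\Big(|\phi_n|^2|w_n|^2+2\big(\re\bar\phi_nw_n\big)^2\Big)+2\re\ip{w_n}{A'\phi_n}.
\]
Its first two terms add up to $\re\ip{w_n}{H(\phi_n)w_n}$, so the terms containing $w_n'$ drop out of $Y_n'$. As $A$ is $C^2$ in $s$, we find
\begin{equation}\label{eq:Y}
 Y_n'=3\ip{w_n}{A'w_n}+2\re\ip{w_n}{A''\phi_n}+6\kappa\int|w_n|^2\re(\bar\phi_nw_n),\qquad Y_n(0)=0 .
\end{equation}
Furthermore,
\begin{equation}\label{eq:garding}
 \|w_n\|_\Q^2\leq C\big(Y_n+C\|w_n\|_2^2+C\big).
\end{equation}

Let $s_n\leq1$ be maximal such that $\|w_n\|_\Q\leq M$ on $[0,s_n]$. Pass to a subsequence along which $s_n\to s_*$, and define
\[
 m(s)=\max\Big\{1,\ \limsup_{n\to\infty}\ \max_{\tau\leq\min(s,s_n)}\|w_n(\tau)\|_\Q\Big\}.
\]
If $\tau_n\leq s_n$ and $\tau_n\to\tau$, then \eqref{eq:galerkin} and \eqref{eq:conv} show that $w_n(\tau_n)\to w(\tau)$ weakly in $\Q$, hence strongly in $L^2\cap L^4$. In particular, $(\phi,s_*,m)$ is an $M$-regular piece. The integral in \eqref{eq:Y} is bounded by $CM^3$ on $[0,s_n]$. At each $\tau<s_*$ it converges to
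\[
 \int|w|^2\re(\bar\phi w)=\cT_\tau(w)+O(\eps M^3),
\]
where we used \eqref{eq:weak}.

Fix $s$. Choose a further subsequence and times $\tau_n\to\tau\leq\min(s,s_*)$ which realize the upper limit in the definition of $m(s)$. Integrate \eqref{eq:Y} up to $\tau_n$ and insert the result in \eqref{eq:garding}. Using the reverse Fatou lemma for the first two terms of \eqref{eq:Y}, dominated convergence for the third, and \eqref{eq:wdual}, we get
\[
 m(s)^2\leq C\Big(1+m(s)+\int_0^sm^2+\Big|\int_0^\tau\cT(w)\Big|+\eps M^3\Big).
\]
If $\eps M^3\leq1$ and \eqref{eq:criterion} holds, then $m(s)^2\leq C+C(1+C_1)\int_0^sm^2$. By Gr\"onwall's inequality, $m(1)\leq M_0$, where $M_0$ does not depend on $M$, $\eps$ or $\kappa\in\cK$.

Take $M=M_0+1$. If $s_n<1$, then $\|w_n(s_n)\|_\Q=M$. Hence $s_n=1$ for large $n$, so $s_*=1$ and $\phi$ is Lipschitz into $\Q$ with constant $M$. By Theorem~\ref{thm:abstract} it is the unique strong solution. Finally,
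\[
 A(\phi-\omega)=\iu\eps w-\kappa(|\phi|^2\phi-\omega^3)
\]
is $O(\eps)$ in $L^2$ by \eqref{eq:weak}. Lemma~\ref{lem:pointwise} now gives \eqref{eq:main}.
\end{proof}

\subsection{The Bogoliubov frequencies}

By \eqref{eq:coercive}, $(u,v)_*=\ip{L_+^{-1}u}{v}$ is a scalar product on $\Q_\R^*$ whose norm is uniformly equivalent to $\|\cdot\|_{\Q^*}$. Likewise, $\ip{v}{L_-v}+(v,v)_*$ is uniformly equivalent to $\|v\|_\Q^2$ on $\Q_\R$. The embedding $\Q_\R\subset\Q^*_\R$ is compact and dense. Hence $(\Q_\R^*,(\cdot,\cdot)_*)$ has an orthonormal basis of eigenvectors $v_j\in\Q_\R$ of the form of $L_-$. With $u_j=L_+^{-1}v_j$,
\begin{equation}\label{eq:modes}
 L_+u_j=v_j,\qquad L_-v_j=\lambda_j^2u_j,\qquad\ip{u_i}{v_j}=\delta_{ij},\qquad0=\lambda_0<\lambda_1\leq\lambda_2\leq\dots
\end{equation}
We have $\|u_j\|_\Q\leq C$ and $\|v_j\|_\Q\leq C(1+\lambda_j)$. When $(s,\kappa)$ moves by a distance $d$, the two norms just introduced change by factors $1+O(d)$. By the min-max principle, $\log(1+\lambda_j^2)$ is Lipschitz on $[0,1]\times\cK$, uniformly in $j$. Thus each $\lambda_j$ is Lipschitz, and $\lambda_j\to\infty$ uniformly.

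The $u_j$ form an orthonormal basis of $\Q_\R$ for the form of $L_+$. Therefore every $z\in\Q$ has the expansion
\begin{equation}\label{eq:expansion}
 z=\sum_{j\geq0}(p_ju_j+\iu q_jv_j),\qquad p_j=\ip{v_j}{\re z},\quad q_j=\ip{u_j}{\im z},
\end{equation}
and $\|z\|_\Q^2$ is equivalent to $\sum_j\big(p_j^2+(1+\lambda_j^2)q_j^2\big)$. By duality, $\|z\|_{\Q^*}^2$ is equivalent to $\sum_j\big((1+\lambda_j^2)^{-1}p_j^2+q_j^2\big)$. Let $z_{>J}$ be the part of \eqref{eq:expansion} with $j>J\geq1$. Since $\|\cdot\|_3\leq C\|\cdot\|_{\Q^*}^{1/4}\|\cdot\|_\Q^{3/4}$,
\begin{equation}\label{eq:tail}
 \|z_{>J}\|_3\leq C\lambda_J^{-1/4}\|z\|_\Q .
\end{equation}

The next lemma will show that high modes carry little mass in any fixed ball, whatever the trap does at infinity. Its proof is the usual multiplier argument for local smoothing.

\begin{lemma}\label{lem:escape}
Let $\Lambda_n\to\infty$ and let $g_n\in H^1(\R^3)$ be real. Suppose that $\|g_n\|_2+\Lambda_n^{-1/2}\|\nabla g_n\|_2$ is bounded and that $(\Delta+\Lambda_n)g_n$ is bounded in $L^2_{\rm loc}$. Then $g_n\to0$ in $L^2_{\rm loc}$.
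\end{lemma}

\begin{proof}
Let $u\in H^2$ be real with compact support, and let $f=(-\Delta-\Lambda)u$. For $a=\arctan x_k$, integration by parts gives
\[
 2\int a'(\partial_ku)^2=\int f\,(2a\partial_ku+a'u)+\frac12\int a'''u^2 .
\]
Put $\langle x\rangle^2=1+|x|^2$. Summing over $k$ bounds $\int\langle x\rangle^{-2}|\nabla u|^2$ by $C(\|f\|_2\|u\|_{H^1}+\|u\|_2^2)$. Testing the equation for $u$ with $\langle x\rangle^{-2}u$, we deduce
\[
 \Lambda\int\langle x\rangle^{-2}u^2\leq C\big(\|f\|_2\|u\|_{H^1}+\|u\|_2^2\big).
\]
Take $\Lambda=\Lambda_n$ and $u=\chi(x/\rho)g_n$, where $\rho\geq1$ and $\chi\in C_c^\infty$ equals $1$ on the unit ball. Then $\|f\|_2\leq C_\rho+C\Lambda_n^{1/2}/\rho$ and $\|u\|_{H^1}\leq C\Lambda_n^{1/2}$. Hence $\limsup_n\int_{|x|<\rho}\langle x\rangle^{-2}g_n^2\leq C/\rho$. As $\rho$ is arbitrary, the claim follows.
\end{proof}

\begin{prop}\label{prop:monotone}
There is $J_0\geq1$ such that, for all $s\in[0,1]$ and all $i,j,k>J_0$, the function $\kappa\mapsto\lambda_i+\lambda_j-\lambda_k$ is strictly decreasing on $\cK$.
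\end{prop}

\begin{proof}
A dot denotes $\partial_\kappa$. We have $L_+\dot\omega+\omega^3=\dot\mu\omega$ and $L_+\omega=2\kappa\omega^3$, so that $\dot\omega+\omega/(2\kappa)=\dot\mu\alpha$. Pairing this with $\omega$, and also inserting it in $\partial_\kappa(\kappa\omega^2)$, gives
\begin{equation}\label{eq:dots}
 \dot\mu=\frac1{2\kappa\ip\alpha\omega}>0,\qquad\dot L_-=\dot\mu(2\kappa\omega\alpha-1),\qquad\dot L_+=\dot\mu(6\kappa\omega\alpha-1).
\end{equation}

Fix $s$ and $j\geq1$, and let $\kappa$ be a point at which $\lambda=\lambda_j$ is differentiable. We do not assume that this eigenvalue is simple. The symmetric operator $\mathcal P=L_--\lambda^2L_+^{-1}$ from $\Q_\R$ to $\Q_\R^*$ is norm differentiable at $\kappa$. Let $\kappa_n\to\kappa$ with $\kappa_n\neq\kappa$. Along a subsequence, $v_j(\kappa_n)$ converges weakly in $\Q$ to some $v$ with $(v,v)_*=1$ and $\mathcal P(\kappa)v=0$. Since $\ip{v}{(\mathcal P(\kappa_n)-\mathcal P(\kappa))v_j(\kappa_n)}=0$, we obtain $\ip{v}{\dot{\mathcal P}v}=0$. In terms of $f=\lambda^{1/2}L_+^{-1}v$ and $g=\lambda^{-1/2}v$, these relations read
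\[
 L_+f=\lambda g,\qquad L_-g=\lambda f,\qquad\ip fg=1,\qquad2\dot\lambda=\ip{f}{\dot L_+f}+\ip{g}{\dot L_-g}.
\]
By \eqref{eq:dots},
\begin{equation}\label{eq:HF}
 \dot\lambda/\dot\mu=-\tfrac12\big(\|f\|_2^2+\|g\|_2^2\big)+\kappa\int\omega\alpha\,(3f^2+g^2).
\end{equation}

Now let $j\to\infty$, with $s$ and the point of differentiability $\kappa\in\cK$ varying arbitrarily. From $(L_-+\lambda)(f-g)=-2\kappa\omega^2f$ and $L_-\geq0$ we get $\|f-g\|_2\leq C\lambda^{-1}\|f\|_2$. Hence $\|f\|_2$ and $\|g\|_2$ tend to $1$. Since $\ip{g}{L_-g}=\lambda$, we have $\|\nabla g\|_2^2\leq\lambda+C$. Moreover,
\[
 (-\Delta-\lambda)g=\lambda(f-g)-(V_s-\mu+\kappa\omega^2)g
\]
is bounded in $L^2_{\rm loc}$. By Lemma~\ref{lem:escape}, $g$ and $f$ tend to zero in $L^2_{\rm loc}$. By Lemma~\ref{lem:pointwise}, $|\omega\alpha|\leq Ce^{-|x|}$. Thus the right side of \eqref{eq:HF} tends to $-1$.

Consequently there is $J_0$ such that $|\dot\lambda_j+\dot\mu|\leq\dot\mu/4$ for all $j>J_0$, all $s$ and almost all $\kappa\in\cK$. The Lipschitz function in the statement then has derivative at most $-\dot\mu/4<0$ almost everywhere.
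\end{proof}

\subsection{Averaging and conclusion of the proof}

Consider an $M$-regular piece and let $z=w-\omega'$. By \eqref{eq:w} and \eqref{eq:omega'},
\begin{equation}\label{eq:z}
 \iu\eps z'-H(\omega)z=\big(H(\phi)-H(\omega)\big)w+A'(\phi-\omega)-\iu\eps\omega'' .
\end{equation}
By \eqref{eq:weak}, the right side has norm at most $CM\eps$ in $\Q^*$.

Let $J>J_0$ and $T\geq1$. In the rest of this section, the constants in $O(\eps)$ may depend on $M$, $J$ and $T$, while $C$ does not. On a window $[\sigma,\sigma+\eps T]\subset[0,s_*]$, expand $z(s)$ as in \eqref{eq:expansion}, using the modes at the fixed time $\sigma$. Write
\[
 w=w_{\rm low}+z_{\rm mid}+z_{>J},
\]
where $z_{\rm mid}$ contains the indices $J_0<j\leq J$, and $w_{\rm low}$ is the sum of $\omega_s'$ and the terms with $j\leq J_0$. By \eqref{eq:wdual}, $\|w_{\rm low}\|_\Q\leq C$. For all $a,b\in L^3$,
\[
 |\cT_\sigma(a)-\cT_\sigma(b)|\leq C\|a-b\|_3\big(\|a\|_3+\|b\|_3\big)^2 .
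\]
We use this to remove first $w_{\rm low}$ and then $z_{>J}$. By \eqref{eq:tail},
\begin{equation}\label{eq:truncate}
 |\cT_s(w(s))-\cT_\sigma(z_{\rm mid}(s))|\leq C_1m(s)^2+CM^3\lambda_J^{-1/4}+O(\eps),
\end{equation}
where $C_1$ does not depend on $M$, $J$ or $T$. For this $C_1$ we fix $M$ by Proposition~\ref{prop:criterion}. We then fix $J$ such that $CM^3\lambda_J^{-1/4}\leq1/4$ on $[0,1]\times\cK$. These choices do not depend on $\kappa\in\cK$.

Put $s=\sigma+\eps t$ with $0\leq t\leq T$. Then $H_s(\omega_s)-H_\sigma(\omega_\sigma)=O(\eps)$ as a map from $\Q$ to $\Q^*$. By \eqref{eq:z} and \eqref{eq:modes}, the coefficients of $z_{\rm mid}$ solve
\[
 \partial_tp_j=\lambda_j^2q_j+O(\eps),\qquad\partial_tq_j=-p_j+O(\eps),
\]
where $\lambda_j=\lambda_j(\sigma)$. Up to $O(\eps)$, the function $\cT_\sigma(z_{\rm mid})$ is therefore a trigonometric polynomial in $t$, with frequencies $\pm\lambda_i\pm\lambda_j\pm\lambda_k$, $J_0<i,j,k\leq J$. The moduli of its coefficients add up to at most a constant $B$, which depends on $M$ and $J$ but not on $T$, $\eps$, $\sigma$ or $\kappa\in\cK$. Let $d_\kappa(\sigma)$ be the smallest modulus of these frequencies. The mean of the polynomial over $[0,T]$ has modulus at most $B\varrho_T(\sigma)$, where
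\[
 \varrho_T(\sigma)=\frac2{\max\{2,\,Td_\kappa(\sigma)\}} .
\]
Cut $[0,s]$ into consecutive windows and a remainder of length less than $\eps T$. With \eqref{eq:truncate}, we get
\[
 \Big|\int_0^s\cT(w)\Big|\leq C_1\int_0^sm^2+\frac14+B\,\eps T\!\!\sum_{0\leq l\leq1/(\eps T)}\!\!\varrho_T(l\eps T)+O(\eps).
\]
The function $\varrho_T$ is continuous, so the Riemann sum tends to $\int_0^1\varrho_T$ as $\eps\to0$. As $T\to\infty$, this integral tends to the measure of the closed set
\[
 S(\kappa)=\{\sigma\in[0,1]:d_\kappa(\sigma)=0\}.
\]
If $B|S(\kappa)|<1/2$, we choose first $T$ large and then $\eps$ small, and obtain \eqref{eq:criterion}.

It remains to count the other couplings. The $\lambda_j$ involved are positive, so $\sigma\in S(\kappa)$ means that $\lambda_i+\lambda_j=\lambda_k$ at $(\sigma,\kappa)$ for one of at most $J^3$ triples. By Proposition~\ref{prop:monotone}, each $\sigma$ belongs to $S(\kappa)$ for at most $J^3$ values of $\kappa\in\cK$. Hence $\sum_\kappa|S(\kappa)|\leq J^3$ for any finite set of couplings in $\cK$, and $B|S(\kappa)|\geq1/2$ holds for at most $2BJ^3$ of them.

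Let $\Sigma$ be the set of couplings for which the conclusion of Theorem~\ref{thm:main} fails. By Proposition~\ref{prop:criterion}, $\Sigma\cap\cK$ is finite. Since $\cK$ is arbitrary, the theorem is proved.\hfill$\square$

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

Fix $\kappa>0$. By Proposition~\ref{prop:criterion}, it suffices to find one $C_1$ such that \eqref{eq:criterion} holds for every $M$, once $\eps$ is small enough depending on $M$.

\subsection{Decay of the ground state}

In the cases (i)--(iii), the condensate is small near the points where $W$ is large. Fix a representative $W\geq1$ for which the relevant condition holds. For $0<r\leq1$ let
\[
 Z_r=\{W>r^{-2}\},\qquad U_r=\{x:\operatorname{dist}(x,Z_r)<r\}.
\]
These sets shrink as $r$ decreases.

\begin{lemma}\label{lem:decay}
In each of the cases (i)--(iii), $\omega_s\leq Cr^{1/2}$ on $U_r$ for all $s\in[0,1]$ and $0<r\leq1$.
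\end{lemma}

\begin{proof}
Let $y\in Z_r$. We must bound $\omega$ on the ball $B(y,r)$. In case (i) we have $e^{-C|y|}\leq Cr^2$, and Lemma~\ref{lem:pointwise} gives the claim.

In the other two cases we use a barrier. Note that $(-\Delta+c_0W)\omega\leq C$. Suppose that $b$ satisfies $(-\Delta+c_0W)b\geq c_0/4$ in an open set $\Omega$, that $C'\geq4C/c_0$, and that $(\omega-C'b)_+$ has compact support in $\Omega$. Testing with this function shows that $\omega\leq C'b$ in $\Omega$.

In case (ii), the point $y$ lies outside the convex set $\{W\leq r^{-2}\}$. Hence there is a unit vector $\mathbf n$ such that $W>r^{-2}$ wherever $\rho=\mathbf n\cdot(x-y)$ is negative. Take $\Omega=\R^3$ and
\[
 b=\begin{cases}1-(1-r)e^{-\sqrt{c_0}\,\rho},&\rho\geq0,\\ r^2+r(1-r)e^{\sqrt{c_0}\,\rho/r},&\rho<0.\end{cases}
\]
This function is $C^1$ and satisfies $(-\Delta+c_0W)b\geq c_0$. The support condition holds because $b\geq r^2$ and $\omega$ decays. Since $b(y)=r$ and $|\nabla b|\leq\sqrt{c_0}$, we get $\omega\leq Cr$ on $B(y,r)$.

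In case (iii), let $\nu=(c_0/24)^{1/2}$. As $\omega$ is bounded, we may assume that $r$ is small. Then $|y|$ is so large that $|\nabla W^{-1/2}|\leq\nu$ on $\Omega=B(y,1)$. The function $b=r^2+\nu^2|x-y|^2$ satisfies $Wb\geq1/2$ on $\Omega$, so that $(-\Delta+c_0W)b\geq c_0/4$ there. Since $b\geq\nu^2$ on $\partial\Omega$, the support condition holds if $C'\nu^2>\|\omega\|_\infty$. Thus $\omega\leq Cr^2$ on $B(y,r)$.
\end{proof}

\subsection{A weighted Strichartz estimate: the cases (i)--(iii)}

We need only the Strichartz estimate for the free equation in $\R^3$ \cite[Theorem~2.3.3]{Caz}: for every time interval $I$,
\begin{equation}\label{eq:strichartz}
 \|v\|_{L^4(I;L^3)}\leq C\big(\|v\|_{L^\infty(I;L^2)}+\|(\iu\partial_t+\Delta)v\|_{L^1(I;L^2)}\big).
\end{equation}
Consider an $M$-regular piece in the physical time $t=s/\eps$. Let $I\subset[0,s_*/\eps]$ be an interval of length at most $1$, and let $N^2$ be the value of $m$ corresponding to its right endpoint. On $I$ we have $\|w\|_\Q\leq N^2$, and $\|w\|_2\leq CN$ by \eqref{eq:wdual}. In particular, $\|w\|_3^3\leq CN^{9/2}$. We claim that
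\begin{equation}\label{eq:window}
 \int_I\int_{\R^3}\omega\,|w|^3\,dx\,dt\leq CN^4,
\end{equation}
with $C$ independent of $M$.

Let $1/N\leq r\leq1$. By mollifying an indicator function, choose a smooth $\chi:\R^3\to[0,1]$ which vanishes near $Z_r$, equals $1$ outside $U_r$, and satisfies $r|\nabla\chi|+r^2|\Delta\chi|\leq C$. By \eqref{eq:w}, $v=\chi w$ solves
\[
 (\iu\partial_t+\Delta)v=2\nabla\chi\cdot\nabla w+w\Delta\chi+\chi\big((V-\mu)w+(V'-\mu')\phi+\kappa(2|\phi|^2w+\phi^2\bar w)\big).
\]
Since $W\leq r^{-2}$ on the support of $\chi$, and $r^{-1}\leq N$, we have
\[
 \|v\|_2\leq CN,\qquad\|\nabla v\|_2\leq CN^2,\qquad\|(\iu\partial_t+\Delta)v\|_2\leq CN^2/r .
\]
Write $v=\sum_Kv_K$, where $K=N,2N,4N,\dots$. Here $v_N$ is the part of $v$ with spatial frequencies of modulus at most $N$, and for $K>N$ the part $v_K$ has frequencies of modulus in $(K/2,K]$. Then $\|v_K\|_2\leq CN^2/K$. On an interval of length at most $r/K$, \eqref{eq:strichartz} bounds the $L^4L^3$ norm of $v_K$ by $CN^2/K$. At most $2K/r$ such intervals cover $I$. Hence
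\[
 \|v\|_{L^4(I;L^3)}\leq C\sum_K\Big(\frac Kr\Big)^{1/4}\frac{N^2}K\leq Cr^{-1/4}N^{5/4},
\]
and therefore
\[
 \int_I\int_{\R^3\setminus U_r}|w|^3\leq Cr^{-3/4}N^{15/4}.
\]
Now let $r$ run through those of the numbers $1,\frac12,\frac14,\dots$ which are at least $1/N$. By Lemma~\ref{lem:decay} and the boundedness of $\omega$,
\[
 \omega\leq CN^{-1/2}+C\sum_rr^{1/2}\mathbf 1_{\R^3\setminus U_r}.
\]
The left side of \eqref{eq:window} is thus at most $CN^4+CN^{15/4}\sum_rr^{-1/4}\leq CN^4$, as claimed.

Return to the slow time, and cut $[0,s]$ into intervals of length $\eps$, the last one possibly shorter. By \eqref{eq:window} and the monotonicity of $m$,
\[
 \int_0^s|\cT(w)|\leq C\int_0^sm^2+C\eps M^2 .
\]
For small $\eps$, this gives \eqref{eq:criterion}.

\subsection{Driving that starts at rest: the case (iv)}

If $V_0'=0$, then \eqref{eq:omega'} gives $\omega_0'=\mu_0'\alpha_0$ and $\mu_0'\ip{\alpha_0}{\omega_0}=0$. Hence $\omega_0'=0$. Let
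\[
 \beta=\big(L_-+|\omega\rangle\langle\omega|\big)^{-1}\omega'\in C^1([0,1];\Q_\R).
\]
Then $L_-\beta=\omega'$, $\ip\omega\beta=0$ and $\beta_0=0$. On an $M$-regular piece, we carry the computation of Section~\ref{sec:energy} one order further. In the notation of that section, let
\[
 \zeta=\eta-\eps\beta,\qquad X=F-2\eps\cJ,\qquad\widetilde X=X+\eps^2\ip{\beta}{L_-\beta}.
\]
Then $\widetilde X(0)=0$ and $\ip\omega\zeta=0$. By \eqref{eq:mass} and \eqref{eq:delta},
\begin{equation}\label{eq:Xt}
 \widetilde X=\ip{\xi}{L_+\xi}+\ip{\zeta}{L_-\zeta}+O(\eps^3).
\end{equation}
The balance law holds on $[0,s_*]$, so $X'$ equals the left side of \eqref{eq:X'} there. Evaluate \eqref{eq:J} at $\omega+\delta$, using
\begin{gather*}
 p=1+O(\eps^2),\qquad\ip{\omega}{\cN(\omega+\delta)}=\ip{\omega}{L_+\xi}+O(\eps^2),\\
 \re R(\omega,\delta)=\kappa\omega(3\xi^2+\eta^2)+O(\eps^3)\quad\text{in }L^2 .
\end{gather*}
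Since $L_-'=A'+2\kappa\omega\omega'$, the result is
\[
 X'=\ip{\eta}{L_-'\eta}-2\eps\ip{\omega''}{\eta}+O(\|\xi\|_\Q^2+\eps^3).
\]
With $\omega''=L_-'\beta+L_-\beta'$, this becomes
\begin{equation}\label{eq:Xt'}
 \widetilde X'=\ip{\zeta}{L_-'\zeta}-2\eps\ip{\beta'}{L_-\zeta}+O(\|\xi\|_\Q^2+\eps^3).
\end{equation}
As $e^{\iu\theta}=1+O(\eps)$, equation \eqref{eq:GP2} shows that $z=w-\omega'$ satisfies
\begin{equation}\label{eq:zeta}
 \eps z=L_-\zeta-\iu L_+\xi+O(\eps^2)\quad\text{in }\Q^* .
\end{equation}
The function $z$ is bounded in $\Q^*$, and its primitive $\phi-\omega$ is $O(\eps)$. Approximating $\beta'$ uniformly by step functions, we see that $\int_0^s\ip{\beta'}{z}\to0$ as $\eps\to0$, uniformly in $s$ and in the piece. By \eqref{eq:zeta}, the integral of the middle term in \eqref{eq:Xt'} is therefore $o(\eps^2)$.

Now \eqref{eq:Xt}, \eqref{eq:Xt'}, \eqref{eq:coercive} and Gr\"onwall's inequality give $\|\xi\|_\Q+\|\zeta\|_\Q=o(\eps)$ uniformly on $[0,s_*]$. By \eqref{eq:zeta}, $\|z\|_{\Q^*}\to0$, and hence $\|z\|_3\leq CM^{3/4}\|z\|_{\Q^*}^{1/4}\to0$. For small $\eps$ we thus have $|\cT(w)|\leq C\|\omega'+z\|_3^3\leq C_1$, with $C_1$ independent of $M$. Since $m\geq1$, this gives \eqref{eq:criterion} and completes the proof of Theorem~\ref{thm:all}.\hfill$\square$

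\end{document}
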